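\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pil}{\mathcal{P}}
\newcommand{\Act}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\operatorname{TV}}

\title{Asymptotic equivalence for nonparametric\\ compositional regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
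\maketitle

\begin{abstract}
We determine exactly when random design regression with a compositional regression function is asymptotically equivalent to Gaussian white noise. The function is computed by an arbitrary fixed acyclic network whose nodes are unknown linear forms or unknown H\"older functions. Equivalence holds if and only if the smoothness of every node exceeds half of an explicit effective dimension, which counts the covariates on which the node depends and not its arguments. In all other cases, including the boundary, no Gaussian shift experiment of any kind is asymptotically equivalent to the regression. With $d$ covariates, the critical smoothness is $1/2$ for additive models but $d/2$ for single-index and projection pursuit models, although the minimax rates of these models do not depend on $d$. For single-index functions that stay away from the constants it drops to $d/(d+1)$. The positive results follow from a bound on the Le Cam distance that is valid for every function class and every design distribution.
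\end{abstract}

\noindent\textit{MSC2020:} Primary 62G08; secondary 62B15.\\
\textit{Keywords:} Additive model, curse of dimensionality, hierarchical composition model, Kolmogorov width, Le Cam distance, single-index model.

\section{Introduction}\label{s1}

In nonparametric regression with random design one observes independent pairs $(X_i,Y_i)$ with
\begin{equation}\label{eq:model}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dots,n.
\end{equation}
The covariates have a known distribution $P$ on $[0,1]^d$, whose Lebesgue density satisfies $\rho\le p_X\le1/\rho$ for some $\rho>0$. The errors are $N(0,\sigma^2)$ and independent of the covariates. The parameter is the function $f$, and the dimension $d$ is arbitrary but fixed.

If one only knows that $f$ has smoothness $\beta$, the minimax rate for squared error is $n^{-2\beta/(2\beta+d)}$. The usual remedy for this curse of dimensionality is to assume that $f$ is assembled from functions of few arguments, as in
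\begin{equation}\label{eq:three}
\sum_{\ell=1}^d g_\ell(x_\ell),\qquad g(\theta^\top x),\qquad g_0\Big(\sum_{\ell=1}^d g_\ell(x_\ell)\Big).
\end{equation}
These are the additive model, the single-index model and the additive model with unknown link. Under standard smoothness assumptions all three admit the univariate rate; see \citet{S85}, \citet{GL07} and \citet{HM07}. Projection pursuit \citep{FS81} is of the same kind. General compositions were studied by \citet{JLT09} and \citet{BB14}, and they have become the standard setting for the theory of deep neural networks \citep{SH20,KL21}. Their rates are governed by the number of arguments of the constituent functions, and not by $d$.

Le Cam's theory compares models for all bounded decision problems at once. For experiments $\mathcal E=(Q_f)_{f\in\F}$ and $\mathcal E'=(Q'_f)_{f\in\F}$, put
\[
\Delta(\mathcal E,\mathcal E')=\max\Big\{\inf_K\sup_{f\in\F}\TV(KQ_f,Q'_f),\ \inf_{K'}\sup_{f\in\F}\TV(K'Q'_f,Q_f)\Big\},
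\]
where $K$ and $K'$ are Markov kernels that do not depend on $f$. Two sequences of experiments are asymptotically equivalent if this distance tends to zero; see \citet{LC86}. When one of them is a Gaussian white noise model, procedures and risk bounds obtained in that simpler model carry over to the other.

For $d=1$, regression is asymptotically equivalent to white noise when $\beta>1/2$. This was shown by \citet{BL96} for fixed design and by \citet{BCLZ02} for random design, and counterexamples are due to \citet{ES96} and \citet{BZ98}. In higher dimension, \citet{C06}, \citet{R08} and \citet{K25} require $\beta>d/2$, so this theory has its own curse of dimensionality. Recently \citet{JMR26} showed that additivity lifts it. They prove equivalence for additive models with $\beta>(1+\sqrt5)/4$ in every dimension, and even for slowly growing $d$. One may then expect that any structure which removes the dimension from the minimax rate also removes it from the equivalence theorem. We are not aware of earlier results on this question for the nonlinear models above.

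The expectation turns out to be false, and we replace it by a complete classification. Let $f$ be computed by a finite acyclic network with unknown node functions. To each node $v$, of smoothness $\beta_v$, we attach an effective dimension $d_v$. If all nodes are at least Lipschitz, $d_v$ is the number of covariates that feed into $v$, directly or through other nodes. Theorem \ref{T:main} states that asymptotic equivalence holds if and only if
\[
\beta_v>d_v/2\qquad\text{for every node }v.
\]
If this fails, the regression stays at a positive distance from \emph{all} Gaussian shift experiments, so no other choice of drift or Gaussian noise can repair it. For additive models the condition reads $\beta>1/2$. For the single-index model it reads $\beta>d/2$, just as if no structure had been assumed. The failure has to do with poorly identified node functions. For single-index functions that are bounded away from the constants, the exact threshold is $d/(d+1)$ (Theorem \ref{T:index}). In small neighbourhoods of given node functions, a dimension-free condition suffices for every network (Proposition \ref{P:local}).

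The proof occupies Sections \ref{s2}--\ref{s5}. Section \ref{s2} approximates compositions by linear spaces. Section \ref{s3} bounds the Le Cam distance, for arbitrary classes and designs, by a sum of squared data-dependent widths (Theorem \ref{T:general}). It builds on the sample splitting of \citet{N96} and on the comparison of empirical and population Gram matrices in \citet{R08} and \citet{JMR26}. Section \ref{s4} contains the lower bound. The classical counterexamples perturb $f$ independently on about $n$ small cells, which a single-index function cannot do. We use instead a family of only $O(n)$ oscillating functions and show that the sample carries its information about them in too few bits to be Gaussian. The closest precedent known to us is in approximation theory: \citet{MUV15} showed that ridge functions have small entropy numbers but large deterministic sampling numbers, and that nondegeneracy of the profile helps. Section \ref{s6} treats special cases and extensions, and Section \ref{s7} proves the lemmas.

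\section{Regression model and linear approximation}\label{s2}

Let $\A_n$ be the experiment \eqref{eq:model}, with $f$ ranging over a class $\F$. Its counterpart $\B_n$ is the white noise experiment
\begin{equation}\label{eq:wn}
dZ(x)=f(x)\,p_X^{1/2}(x)\,dx+\frac{\sigma}{\sqrt n}\,dW(x),\qquad x\in[0,1]^d,
\end{equation}
with a Brownian sheet $W$. More generally, a \emph{Gaussian shift experiment} consists in observing $m(f)$ plus standard white noise in some Hilbert space, where $m$ is an arbitrary map from $\F$ into that space. The experiment $\B_n$ is the case $m(f)=\sqrt n f/\sigma\in L_2(P)$, and in this form it is defined for any design distribution. We use three standard facts.
\begin{itemize}
\item[(F1)] For dominated experiments on Polish spaces, $\Delta$ is the supremum of the absolute difference of the Bayes risks, taken over finitely supported priors and losses with values in $[0,1]$; see \citet[Chapter 2]{LC86}.
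\item[(F2)] $\TV(N(m,I),N(m',I))=2\Phi(|m-m'|/2)-1\le|m-m'|/2$.
\item[(F3)] Two Gaussian shift experiments whose mean vectors have the same inner products are equivalent.
\end{itemize}
Positive constants $c$ and $C$ may change from line to line and do not depend on $n$ or $f$. Distances between functions and sets of functions are taken in the supremum norm.

\paragraph*{Compositional classes} The H\"older ball $\mathcal H(\beta,L)$ consists of the functions on $\R^t$ whose partial derivatives of all orders $0,\dots,\lceil\beta\rceil-1$ are bounded by $L$, those of the highest order being H\"older continuous with exponent $\beta+1-\lceil\beta\rceil$ and constant $L$.

An \emph{architecture} is a finite directed acyclic graph with $d$ sources $1,\dots,d$, called inputs, and a single sink. The vertices other than the inputs are called nodes. Each node $v$ carries a number $\beta_v\in(0,\infty]$ and an unknown function $g_v$ of the values of its parents. If $\beta_v<\infty$, then $g_v$ is any member of $\mathcal H(\beta_v,L)$. If $\beta_v=\infty$, then $v$ is called linear, and $g_v$ is any linear form with coefficients in $[-L,L]$. Put $f_j(x)=x_j$ for the inputs and
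\[
f_v(x)=g_v\big(f_u(x):u\text{ is a parent of }v\big)
\]
for the nodes. The \emph{compositional class} $\F$ is the set of all functions obtained at the sink. The architecture and $L>0$ are fixed.

Let $S_v$ be the set of inputs from which a path leads to $v$. For $j\in S_v$ define
\begin{equation}\label{eq:dv}
\gamma_{v,j}=\min_{\text{paths from }j\text{ to }v}\ \prod_{u}\min\{\beta_u,1\},\qquad d_v=\sum_{j\in S_v}\frac1{\gamma_{v,j}},
\end{equation}
where the product runs over the interior vertices of the path. We call $d_v$ the \emph{effective dimension} of $v$, and we call a node \emph{rough} if $\beta_u<1$. Without rough nodes, $d_v=|S_v|$. The decisive condition is
\begin{equation}\label{eq:cond}
\beta_v>d_v/2\qquad\text{for all nodes }v.
\end{equation}

\paragraph*{Mixed smoothness} For $J\subseteq\{1,\dots,d\}$ and $x,y\in[0,1]^d$, write
\[
\square_Jf(x,y)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}f(y_I,x_{I^c})
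\]
for the mixed difference in the coordinates $J$. The following lemma is proved in Section \ref{s7}.

\begin{lem}\label{L:mixed}
Assume \eqref{eq:cond}, and fix $\alpha\in(1/2,1)$ with $\alpha d_v<\beta_v$ for all $v$. Then
\[
|\square_Jf(x,y)|\le C\prod_{j\in J}|x_j-y_j|^\alpha
\]
for all $f\in\F$, all $x,y$ and all $J$, including $J=\emptyset$.
\end{lem}

The classical sparse grid construction \citep[see][]{DTU18} now gives good approximation spaces.

\begin{proposition}\label{P:width}
Under \eqref{eq:cond}, there are $\alpha'>1/2$ and linear spaces $V_k$ of bounded functions, with $\dim V_k\le k$, such that $\sup_{f\in\F}\dist(f,V_k)\le Ck^{-\alpha'}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Let $I_l$ replace a univariate function, on each dyadic interval of length $2^{-l}$, by its value at the left endpoint. Put $D_0=I_0$ and $D_l=I_l-I_{l-1}$. For $l\in\mathbb N_0^d$, the function $(D_{l_1}\otimes\dots\otimes D_{l_d})f$ lies in a space of step functions of dimension $2^{|l|}$, where $|l|=\sum_jl_j$. Its values are mixed differences of $f$ in the coordinates with $l_j>0$, with increments at most $2^{-l_j}$. By Lemma \ref{L:mixed} it is bounded by $C2^{-\alpha|l|}$, and the sum over $l$ converges uniformly to $f$. The terms with $|l|\le m$ lie in a space of dimension at most $C2^mm^{d-1}$, and the remaining terms contribute at most $C2^{-\alpha m}m^{d-1}$. Any $\alpha'\in(1/2,\alpha)$ will do.
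\end{proof}

\section{Localization and removal of the covariates}\label{s3}

\subsection{A bound for arbitrary classes}

In this subsection $P$ is any distribution on a Polish space and $\F$ is any class of bounded measurable functions. Let $\Pil$ be a dominated experiment on a Polish space, indexed by $\F$, which serves as a pilot. Define
\begin{equation}\label{eq:wk}
w_k^2(\Pil)=\inf_{\widehat V}\ \sup_{f\in\F}\ \E_f\dist(f,\widehat V)^2,\qquad k=0,1,2,\dots,
\end{equation}
where $\widehat V$ is an affine space of bounded functions, of dimension at most $k$, that may depend on the observation in $\Pil$. Thus $w_0^2$ is the minimax risk in the supremum norm. The numbers $w_k$ decrease in $k$ and never exceed the Kolmogorov widths of $\F$, but they can be much smaller for nonlinear classes.

We need to compare the square roots of two Gram matrices in the Frobenius norm. The next lemma does this at all resolution levels simultaneously; the estimate at a single level is close to one in \citet{EMZ20}. The proof is given in Section \ref{s7}.

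\begin{lem}\label{L:matrix}
Let $\xi,\xi_1,\dots,\xi_n$, $n\ge2$, be i.i.d.\ random vectors with values in a subspace of $\R^q$ of dimension at most $n$. Let $e_0\ge\dots\ge e_n\geq 0$ be such that, for each $k$, the vector $\xi$ is almost surely within distance $e_k$ of a fixed linear subspace of dimension at most $k$. Put $M=\E\xi\xi^\top$ and $\widehat M=n^{-1}\sum_i\xi_i\xi_i^\top$. Then, with a universal constant $C$,
\[
n\,\E\big\|\widehat M^{1/2}-M^{1/2}\big\|_F^2\le C\log n\sum_{k=0}^ne_k^2 .
\]
\end{lem}

\begin{theo}\label{T:general}
There is a universal constant $C$ such that, for all $P$, $\F$, $\Pil$ and $n\ge2$,
\[
\Delta(\Pil\otimes\A_n,\ \Pil\otimes\B_n)^2\le\frac{C\log n}{\sigma^2}\sum_{k=0}^nw_k^2(\Pil).
\]
\end{theo}

\begin{proof}
By scaling we may take $\sigma=1$. In view of (F1), fix a loss with values in $[0,1]$ and a finitely supported prior. Let $\nu$ be the posterior given the pilot observation. The two Bayes risks to be compared are the expectations of the Bayes risks in $\A_n$ and in $\B_n$ under the prior $\nu$.

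Condition on the pilot. Let $\nu$ give mass $\nu_r>0$ to $f_r$, $r=1,\dots,q$, put $\bar f=\sum_r\nu_rf_r$, and define
\[
\xi(x)=\big(\sqrt{\nu_r}\,\{f_r(x)-\bar f(x)\}\big)_{r=1}^q\in\R^q .
\]
Let $e_k$ be the minimum, over subspaces $U\subseteq\R^q$ of dimension at most $k$, of the largest Euclidean distance between $\xi(x)$ and $U$. We claim that every affine function space $V$ of dimension at most $k$ satisfies
\begin{equation}\label{eq:ek}
e_k^2\le\sum_r\nu_r\dist(f_r,V)^2 .
\end{equation}
Indeed, let $v_r$ be a best approximation of $f_r$ in $V$, and form $\xi'(x)$ from the $v_r$ as $\xi(x)$ was formed from the $f_r$. The components of $\xi'$ span a function space of dimension at most $k$, so all vectors $\xi'(x)$ lie in one subspace of dimension at most $k$. Moreover, $|\xi(x)-\xi'(x)|^2$ is the $\nu$-variance of $f_r(x)-v_r(x)$. This gives \eqref{eq:ek}.

Let $\Pi$ be the orthogonal projection onto an optimal subspace for $k=n$, and put $h_r(x)=\nu_r^{-1/2}(\Pi\xi(x))_r$. Then $\sum_r\nu_r\{f_r(x)-\bar f(x)-h_r(x)\}^2\le e_n^2$ for all $x$. Subtract the known function $\bar f$ in both experiments and replace $f_r-\bar f$ by $h_r$. By (F2), this changes each Bayes risk by at most $\sqrt n\,e_n/2$.

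Let $M$ and $\widehat M$ be the matrices of Lemma \ref{L:matrix} for the vectors $\Pi\xi(X_i)$. These vectors satisfy its assumption with the same numbers $e_k$. By (F3), the modified white noise experiment is equivalent to observing $N(\sqrt{n/\nu_r}\,M^{1/2}\mathbf e_r,I_q)$, where $\mathbf e_r$ is the $r$th unit vector. Given the design, the modified regression experiment is equivalent to the same with $\widehat M$ in place of $M$. By (F2) and the Cauchy--Schwarz inequality, their Bayes risks differ by at most
\[
\frac12\sum_r\sqrt{n\nu_r}\,\big|(\widehat M^{1/2}-M^{1/2})\mathbf e_r\big|\le\frac{\sqrt n}2\big\|\widehat M^{1/2}-M^{1/2}\big\|_F .
\]
Average over the design, and use Lemma \ref{L:matrix} and $ne_n^2\le\sum_{k\le n}e_k^2$. Under $\nu$, the Bayes risks in $\A_n$ and $\B_n$ therefore differ by at most $C(\log n\sum_{k\le n}e_k^2)^{1/2}$. Finally, average over the pilot. By \eqref{eq:ek} we have $\E e_k^2\le w_k^2(\Pil)$, and Jensen's inequality completes the proof.
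\end{proof}

\begin{cor}\label{C:general}
For $n\ge4$, put $m=\lfloor n/2\rfloor$ and $w_{n,k}=\max\{w_k(\A_m),w_k(\B_m)\}$. Then
\[
\Delta(\A_n,\B_n)^2\le\frac{C\log n}{\sigma^2}\sum_{k=0}^nw_{n,k}^2 .
\]
\end{cor}

\begin{proof}
Pass from $\A_n=\A_m\otimes\A_{n-m}$ to $\A_m\otimes\B_{n-m}$, with $\A_m$ as the pilot. Then pass to $\B_m\otimes\B_{n-m}$, with the pilot $\B_{n-m}$, which is at least as informative as $\B_m$. The last experiment is equivalent to $\B_n$.
\end{proof}

\subsection{Pilot estimators}\label{s3.2}

We return to the designs of Section \ref{s1}. Suppose that the functions in $\F$ are uniformly bounded and uniformly H\"older continuous with some exponent $\alpha>0$. Divide $[0,1]^d$ into $K^d$ equal cubes $Q$, and estimate $f$ on $Q$ by $\{mP(Q)\}^{-1}\sum_{i\le m}Y_i\mathbf 1_Q(X_i)$, or by the analogous linear statistic in $\B_m$. Each of these statistics has bias at most $CK^{-\alpha}$ and variance at most $CK^d/m$. Bounding the maximum over the cubes by the sum gives $w_{n,0}^2\le C(K^{-2\alpha}+K^{2d}/n)$. Hence
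\begin{equation}\label{eq:pilot}
w_{n,0}\le Cn^{-c}.
\end{equation}
We will combine this with the elementary inequality
\begin{equation}\label{eq:sum}
\sum_{k\ge0}\min\{w^2,k^{-2\alpha'}\}\le C\,w^{2-1/\alpha'},\qquad 0<w\le1,\quad\alpha'>1/2 .
\end{equation}

\section{An obstruction to Gaussian approximation}\label{s4}

Call functions $h_1,\dots,h_N$ a \emph{$(\delta,B)$-system} if the following conditions hold.
\begin{itemize}
\item[(a)] $\|h_k\|_\infty\le\delta$ for all $k$, and $\int(\sum_kb_kh_k)^2\,dP\le B\delta^2|b|^2$ for all $b\in\R^N$.
\item[(b)] There is a partition of the design space into at most $BN$ cells, and there are functions $u_k$ with values $\pm1$, constant on the cells, such that $\int u_kh_k\,dP\ge\delta/B$.
\end{itemize}
Condition (a) says that the score vector for these $N$ directions has no large variance in any fixed direction. Condition (b) implies that, for $N$ much larger than $n$, a constant fraction of this vector is nevertheless described by far fewer than $N$ bits. A Gaussian vector cannot have both properties.

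\begin{proposition}\label{P:lower}
For every $B\ge1$ there is $c_*>0$ with the following property. Let $h_1,\dots,h_N$ be a $(\delta,B)$-system with
\[
n\le c_*N\qquad\text{and}\qquad\tau:=\sqrt n\,\delta/\sigma\le c_* .
\]
Suppose that $\F$ contains functions $f_0$ and $f_{k,s}$, $k\le N$, $s=\pm1$, with $\|f_{k,s}-f_0-sh_k\|_\infty\le c_*\delta$. Then $\Delta(\A_n,\G)\ge c_*\tau$ for every Gaussian shift experiment $\G$ indexed by $\F$.
\end{proposition}

\begin{proof}
Take $\sigma=1$ and assume that $\Delta(\A_n,\G)<c_*\tau$. Restrict both experiments to $f_0$ and the $f_{k,s}$. In the regression, subtract $f_0$ and replace $f_{k,s}-f_0$ by $sh_k$. By (F2), the resulting experiment $\A^*$ satisfies $\Delta(\A^*,\G)\le2c_*\tau$. Below, $C$ denotes universal constants, and expectations refer to the parameter $f_0$.

\emph{Step 1: linearization.} Translate $\G$ so that its mean vector at $f_0$ is zero, and let $m_{k,s}$ be the other mean vectors. In $\A^*$, the laws for $0$ and $sh_k$ are within total variation distance $\tau/2$. The corresponding laws in $\G$ are thus within $\tau/2+4c_*\tau$, and (F2) gives $|m_{k,s}|\le3\tau$ if $c_*$ is small. With $W$ the noise in $\G$, put
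\[
T_k=\frac1\tau\sum_{i=1}^nY_ih_k(X_i),\qquad Z_k=\frac1{2\tau}\langle W,m_{k,1}-m_{k,-1}\rangle .
\]
The vector $T$ is centred with covariance at most $BI_N$, by (a). The vector $Z$ is centred Gaussian with $\E Z_k^2\le9$.

For a closed set $\Act\subseteq[-1,1]^N$, consider the following decision problem. The parameter $(k,s)$ is uniformly distributed, the statistician chooses $a\in\Act$, and the gain is $sa_k$. If $L_{k,s}$ denotes the likelihood ratio with respect to $f_0$, the optimal expected gain is
\[
\frac1{2N}\,\E\max_{a\in\Act}\sum_ka_k(L_{k,1}-L_{k,-1}).
\]
For $|m|\le1$ we have $\E|e^{\langle W,m\rangle-|m|^2/2}-1-\langle W,m\rangle|\le C|m|^2$. This applies to $\G$ and, given the design, to $\A^*$. So $(L_{k,1}-L_{k,-1})/2$ differs in $L_1$ by at most $C\tau^2$ from $\tau Z_k$ and $\tau T_k$, respectively. Since the two optimal gains differ by at most $4c_*\tau$,
\begin{equation}\label{eq:compare}
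\Big|\E\max_{a\in\Act}a^\top T-\E\max_{a\in\Act}a^\top Z\Big|\le Cc_*N\qquad\text{for every closed }\Act\subseteq[-1,1]^N .
\end{equation}

\emph{Step 2: a small set of good actions.} Put $\hat a_k=\sgn\sum_i\sgn(Y_i)u_k(X_i)$, with $\sgn(0)=1$. The vector $\hat a$ depends only on the unordered list of the pairs (cell of $X_i$, sign of $Y_i$). Its range $\Act_1$ therefore satisfies
\begin{equation}\label{eq:count}
\log|\Act_1|\le n\log(e+2eBN/n).
\end{equation}
For fixed $k$, the signs $s_i=\sgn(Y_i)u_k(X_i)$ are i.i.d., symmetric and independent of all $(|Y_i|,X_i)$. Also $Y_ih_k(X_i)=s_i|Y_i|u_k(X_i)h_k(X_i)$. By (b) and Khintchine's inequality $\E|\sum_is_i|\ge\sqrt{n/2}$,
\[
\E\,\hat a_kT_k=\frac1\tau\sqrt{\frac2\pi}\,\Big(\int u_kh_k\,dP\Big)\,\E\Big|\sum_is_i\Big|\ge\frac1{2B}.
\]

Let $R\ge1$, to be chosen in terms of $B$. Let $U$ be spanned by the eigenvectors of the covariance matrix of $Z$ with eigenvalues above $R^3$, so that $\dim U\le9N/R^3$. Write $Z=Z'+Z''$, where $Z'$ is the projection onto $U$. The two parts are independent, and $a^\top Z''$ has variance at most $R^3N$ for $a\in[-1,1]^N$. The Gaussian maximal inequality and \eqref{eq:compare} yield
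\[
\frac N{2B}-Cc_*N\le\E\max_{a\in\Act_1}a^\top Z\le\sqrt N\,\E|Z'|+\big(2R^3N\log|\Act_1|\big)^{1/2}.
\]
By \eqref{eq:count}, the last term is at most $N/(8B)$ if $c_*$ is small in terms of $B$ and $R$. For such $c_*$ we may conclude that
\begin{equation}\label{eq:energy}
\E|Z'|^2\ge N/(16B^2).
\end{equation}

\emph{Step 3: actions near $U$.} Let $\Act_2$ consist of all $a\in[-1,1]^N$ within Euclidean distance $R^{-3/2}\sqrt N$ of $U$. With $T'$ the projection of $T$ onto $U$,
\[
\E\max_{a\in\Act_2}a^\top T\le\sqrt N\,\E|T'|+R^{-3/2}\sqrt N\,\E|T|\le4\sqrt B\,R^{-3/2}N .
\]
On the Gaussian side, let $\tilde a$ be obtained by clipping the coordinates of $Z'/R$ to $[-1,1]$. Then $|\tilde a_k-Z_k'/R|\le(Z_k'/R)^2$ and $\E(Z'_k)^4\le C$. So the event $H=\{|\tilde a-Z'/R|\le R^{-3/2}\sqrt N\}$ has probability at least $1-C/R$. The action $\tilde a\mathbf 1_H$ belongs to $\Act_2$ and is independent of $Z''$. Using $\E|Z'|^4\le CN^2$ and \eqref{eq:energy}, we get
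\[
\E\max_{a\in\Act_2}a^\top Z\ge\frac{\E|Z'|^2\mathbf 1_H}R-R^{-3/2}\sqrt N\,\E|Z'|\ge N\Big(\frac1{16B^2R}-CR^{-3/2}\Big).
\]
Choose first $R$ large and then $c_*$ small. The last two displays then contradict \eqref{eq:compare}.
\end{proof}

The systems that we use are products of waves. Let $S\subseteq\{1,\dots,d\}$ be nonempty. For $j\in S$, let $K_j$ be a positive integer, and let $\psi_j$ be either the linear phase $t\mapsto2\pi t$ or the triangular phase $t\mapsto4\pi\min_{z\in\mathbb Z}|t-z|$. For integer vectors $k=(k_j)_{j\in S}$ with $K_j<k_j\le2K_j$, put
\begin{equation}\label{eq:waves}
h_k(x)=\delta\cos\Big(\sum_{j\in S}\psi_j(k_jx_j)\Big).
\end{equation}
The next two lemmas are proved in Section \ref{s7}.

\begin{lem}\label{L:waves}
The $N=\prod_{j\in S}K_j$ functions \eqref{eq:waves} form a $(\delta,B)$-system, where $B$ depends only on $d$ and $\rho$.
\end{lem}

\begin{lem}\label{L:realize}
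Let $\F$ be a compositional class for which \eqref{eq:cond} fails. Then there are a node $v$ with $\beta_v\le d_v/2$, phases $\psi_j$ for $j\in S=S_v$, and a constant $c_1>0$ with the following property. If $0<r\le1$, $\delta\le c_1r^{\beta_v}$ and $K_j\le c_1r^{-1/\gamma_{v,j}}$ for all $j\in S$, then $\F$ contains all the functions $\pm h_k$.
\end{lem}

\section{White noise model}\label{s5}

From now on $\F$ is a compositional class, unless stated otherwise.

\begin{proposition}\label{P:suff}
If \eqref{eq:cond} holds, then $\Delta(\A_n,\B_n)\le Cn^{-c}$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:mixed}, the class is uniformly bounded and uniformly H\"older continuous, so \eqref{eq:pilot} applies. Together with Proposition \ref{P:width}, this gives $w_{n,k}\le C\min\{n^{-c},k^{-\alpha'}\}$ with $\alpha'>1/2$. Now use Corollary \ref{C:general} and \eqref{eq:sum}.
\end{proof}

\begin{proposition}\label{P:nec}
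If \eqref{eq:cond} fails, there is $c>0$ such that $\Delta(\A_n,\G)\ge c$ for all large $n$ and all Gaussian shift experiments $\G$ indexed by $\F$.
\end{proposition}

\begin{proof}
Take $v$ and $c_1$ from Lemma \ref{L:realize}. For a constant $\tau>0$, put
\[
\delta=\sigma\tau/\sqrt n,\qquad r=(\delta/c_1)^{2/d_v},\qquad K_j=\lfloor c_1r^{-1/\gamma_{v,j}}\rfloor .
\]
For large $n$ we have $r\le1$, and $\delta\le c_1r^{\beta_v}$ because $2\beta_v\le d_v$. So $\F$ contains the functions $\pm h_k$, and it contains $f_0=0$. By \eqref{eq:dv}, $N\ge cr^{-d_v}\ge c'n/\tau^2$ for large $n$, where $c'$ does not depend on $\tau$. If $\tau$ is small enough, Lemma \ref{L:waves} and Proposition \ref{P:lower} apply.
\end{proof}

\paragraph*{Conclusion} The two propositions leave no case undecided, and we obtain our main result.

\begin{theo}\label{T:main}
Let $\F$ be the compositional class of any architecture, and let the design density satisfy $\rho\le p_X\le1/\rho$. The following statements are equivalent.
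\begin{itemize}
\item[(i)] Every node $v$ satisfies $\beta_v>d_v/2$, with $d_v$ as in \eqref{eq:dv}.
\item[(ii)] The regression experiment $\A_n$ is asymptotically equivalent to the white noise experiment $\B_n$ in \eqref{eq:wn}.
\item[(iii)] $\Delta(\A_n,\B_n)=O(n^{-c})$ for some $c>0$.
\item[(iv)] There are Gaussian shift experiments $\G_n$ with $\liminf_{n\to\infty}\Delta(\A_n,\G_n)=0$.
\end{itemize}
\end{theo}

Let us spell out condition (i). In the following table all unknown nonlinear functions have smoothness $\beta$, except for the link $g_0$, which has smoothness $\beta_0$. Sums and indices are linear nodes.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Model & Regression function & Equivalent if and only if\\
\hline
additive & $\sum_\ell g_\ell(x_\ell)$ & $\beta>1/2$\\
interactions of order $t$ & $\sum_{|J|=t}g_J(x_J)$ & $\beta>t/2$\\
single-index & $g(\theta^\top x)$ & $\beta>d/2$\\
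multi-index & $g(\theta_1^\top x,\dots,\theta_t^\top x)$ & $\beta>d/2$\\
projection pursuit & $\sum_{\ell\le t}g_\ell(\theta_\ell^\top x)$ & $\beta>d/2$\\
additive, unknown link & $g_0(\sum_\ell g_\ell(x_\ell))$ & $\beta>1/2$ and $\beta_0\min\{\beta,1\}>d/2$\\
\hline
\end{tabular}
\end{center}

For additive functions, \citet{JMR26} show that $\B_n$ is exactly equivalent to the observation of an $\R^d$-valued Gaussian process on $[0,1]$. For fixed $d$, their representation therefore holds precisely when $\beta>1/2$. A known $C^\infty$ link preserves equivalence in this range, since on bounded sets it agrees with a member of a H\"older ball of arbitrarily high order. An unknown link, in contrast, needs a smoothness that grows linearly in $d$. More generally, if all nodes have the same finite smoothness $\beta\ge1$, the condition at the sink is $\beta>d/2$, however deep or sparse the network is.

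The single-index class has metric entropy $O(\epsilon^{-1/\beta})$ in the supremum norm, like a univariate H\"older ball. Since $\beta$ may be arbitrarily large when $d\ge2\beta$, no entropy bound of the form $O(\epsilon^{-\eta})$ implies asymptotic equivalence, however small $\eta>0$ is.

\section{Special cases and extensions}\label{s6}

The counterexamples above lie within $O(n^{-1/2})$ of the zero function, where the inner nodes cannot be estimated. We now examine what happens when they can.

\subsection{Nondegenerate single-index models}

Let $d\ge2$ and $0<\kappa\le L/8$. Consider the class
\[
\F_\kappa=\Big\{f(x)=g(\theta^\top x):\ |\theta|=1,\ g\in\mathcal H(\beta,L),\ \max_{[0,1]^d}f-\min_{[0,1]^d}f\ge\kappa\Big\}.
\]
Here it is essential that the spaces in \eqref{eq:wk} may depend on the data.

\begin{theo}\label{T:index}
On $\F_\kappa$, the experiments $\A_n$ and $\B_n$ are asymptotically equivalent if and only if
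\[
\beta>\frac d{d+1}.
\]
For $\beta\le d/(d+1)$, the experiment $\A_n$ is bounded away from all Gaussian shift experiments as $n\to\infty$.
\end{theo}

\begin{proof}
Let $\beta>d/(d+1)$. By the inclusions between H\"older balls we may assume $\beta<1$. We first estimate the index by average derivatives, following the idea of \citet{HS89}. For a smooth function $\varphi$ with compact support in $(0,1)^d$, the vector $b_\varphi=\int f\,\nabla\varphi\,dx$ is a multiple of $\theta$. The closure of $\F_\kappa$ in the supremum norm is compact and contains no constant function. Hence there are finitely many $\varphi$ such that $\max_\varphi|b_\varphi|\ge c$ throughout $\F_\kappa$.

The statistic $\hat b_\varphi=m^{-1}\sum_{i\le m}Y_i\nabla\varphi(X_i)/p_X(X_i)$, and its analogue in $\B_m$, estimate $b_\varphi$ with mean squared error at most $C/n$. Let $\hat\theta$ be the direction of the longest $\hat b_\varphi$. Then $\eta:=\min_\pm|\hat\theta\pm\theta|\le C\max_\varphi|\hat b_\varphi-b_\varphi|$, so that $\E\eta^2\le C/n$.

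For an integer $K\ge1$, partition the cube by a rectangular grid with mesh $1/K$ in the direction $\hat\theta$ and mesh $1/\lceil K/\sqrt n\rceil$ in the $d-1$ orthogonal directions. There are at most $C(K+K^dn^{-(d-1)/2})$ cells. On each of them, $\theta^\top x$ varies by at most $C(1+\sqrt n\,\eta)/K$. The step functions on this grid thus approximate $f$ with mean squared error at most $CK^{-2\beta}$ in the supremum norm. Consequently
\[
w_{n,k}^2\le Ck^{-2\beta}+C\big(kn^{(d-1)/2}\big)^{-2\beta/d},\qquad k\ge1 .
\]
With \eqref{eq:pilot} and \eqref{eq:sum} we get $\sum_{k\le n}w_{n,k}^2\le Cn^{-c}+Cn^{1-\beta(d+1)/d}$, and Corollary \ref{C:general} proves equivalence.

Now let $\beta\le d/(d+1)$. Use \eqref{eq:waves} with $S=\{1,\dots,d\}$, linear phases, $\delta=\sigma\tau/\sqrt n$ and
\[
K_1=\lfloor c_2\,\delta^{-1-1/d}\rfloor,\qquad K_2=\dots=K_d=\lfloor c_3\,\delta K_1\rfloor .
\]
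Put $g_*(t)=(L/4)\min\{1,\max\{t,0\}\}$, $\theta_k=k/|k|$ and
\[
f_0(x)=g_*(x_1),\qquad f_{k,s}(x)=g_*(\theta_k^\top x)+s\delta\cos(2\pi|k|\,\theta_k^\top x).
\]
Since $\delta K_1^\beta\le c_2^\beta$, these functions belong to $\F_\kappa$ if $c_2$ is small and $n$ is large. Moreover,
\[
\|f_{k,s}-f_0-sh_k\|_\infty\le C|\theta_k-\mathbf e_1|\le CK_2/K_1\le c_*\delta
\]
if $c_3$ is small. Finally, $N=K_1K_2^{d-1}\ge c\,\delta^{-2}$ for large $n$, with $c$ independent of $\tau$. For small $\tau$, Lemma \ref{L:waves} and Proposition \ref{P:lower} give the claim.
\end{proof}

\subsection{Neigh\-bour\-hoods of given node functions}

For a general architecture, fix admissible node functions $g_v^0$. Let $\F^0(\epsilon)$ be the subclass of $\F$ in which $\|g_v-g_v^0\|_\infty\le\epsilon$ for the nonlinear nodes, while the coefficients of the linear nodes differ by at most $\epsilon$. On this subclass, a condition on the number of arguments suffices.

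\begin{proposition}\label{P:local}
Suppose that every nonlinear node has smoothness at least $\beta>1$ and at most $t<2\beta$ parents. Then, on $\F^0(\epsilon)$ and uniformly in the $g_v^0$ and in $0<\epsilon\le1$,
\[
\Delta(\A_n,\B_n)^2\le C\log n\,\big(\epsilon^{2-t/\beta}+n\,\epsilon^{4-2/\beta}\big).
\]
In particular, if $\beta>1+t/2$, equivalence holds in every dimension $d$ on neighbourhoods whose radius is the $t$-variate rate $n^{-\beta/(2\beta+t)}$ times any power of $\log n$.
\end{proposition}

\begin{proof}
Put $u_v=g_v-g_v^0$, and let $z_v(x)$ and $z_v^0(x)$ be the vectors of parent values in the two networks. They stay in a bounded set, and $|z_v-z_v^0|\le C\epsilon$ by induction. The interpolation inequality for H\"older norms gives $\|\nabla u_v\|_\infty\le C\epsilon^{1-1/\beta}$. Since $\min\{\beta,2\}\ge2-1/\beta$, Taylor's formula yields
\[
f_v-f_v^0=u_v(z_v^0)+\nabla g_v^0(z_v^0)^\top(z_v-z_v^0)+O(\epsilon^{2-1/\beta}).
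\]
Iterating, $f-f^0=\sum_vJ_v\cdot u_v(z_v^0)+O(\epsilon^{2-1/\beta})$, with bounded functions $J_v$ that depend only on the $g_v^0$. Approximate each $u_v$ by piecewise polynomials. For the trivial pilot $\Pil$, this gives $w_k(\Pil)\le C\min\{\epsilon,k^{-\beta/t}\}+C\epsilon^{2-1/\beta}$. The claim follows from Theorem \ref{T:general} and \eqref{eq:sum}.
\end{proof}

\begin{rem}
We do not claim that Proposition \ref{P:local} is sharp. The exact thresholds under nondegeneracy remain open for architectures other than the single-index model. Also, Theorem \ref{T:general} and Proposition \ref{P:lower} match in Theorems \ref{T:main} and \ref{T:index}, but they do not characterize equivalence for arbitrary classes.
\end{rem}

\section{Proofs of the side results}\label{s7}

\begin{proof}[Proof of Lemma \ref{L:mixed}]
All functions $f_u$ are uniformly bounded. By induction along the graph, $f_v$ depends only on the coordinates in $S_v$, and it is H\"older continuous in $x_j$ with exponent $\min\{\beta_v,1\}\gamma_{v,j}$. Hence the vector $z$ of parent values of $v$ is H\"older continuous in $x_j$ with exponent $\gamma_{v,j}$. Moreover, $\gamma_{v,j}>\alpha$. This is clear if $\gamma_{v,j}=1$. Otherwise, let $u$ be the last rough node in the interior of a minimizing path; then $\gamma_{v,j}\ge\beta_u\gamma_{u,j}\ge\beta_u/d_u>\alpha$.

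We prove the asserted bound for every $f_v$, again by induction. It holds for the inputs and is preserved by linear nodes. So let $v$ be nonlinear, and write $\gamma_j=\gamma_{v,j}$ and $t_j=|x_j-y_j|$. We may assume $J\subseteq S_v$, since otherwise the mixed difference vanishes. The Littlewood--Paley decomposition \citep[see][]{T83} gives
\[
g_v=\sum_{\lambda\in\{1,2,4,\dots\}}G_\lambda,\qquad\|G_\lambda^{(k)}\|_\infty\le C\lambda^{k-\beta_v}\quad(0\le k\le d),
\]
with smooth $G_\lambda$. It suffices to show that
\begin{equation}\label{eq:block}
|\square_J(G_\lambda\circ z)|\le C\lambda^{-\beta_v}\prod_{j\in J}\lambda^{\alpha/\gamma_j}t_j^\alpha ,
\end{equation}
because the total power of $\lambda$ is at most $\alpha d_v-\beta_v<0$.

If $\lambda t_j^{\gamma_j}>1$, the $j$th factor in \eqref{eq:block} exceeds one, and we may bound the difference in $x_j$ by the sum of its two terms. It remains to treat the case where $\lambda t_j^{\gamma_j}\le1$ for all $j\in J$. Let $\zeta$ be the function on $[0,1]^J$ that is affine in each variable and takes the value $z(y_I,x_{I^c})$ at the vertex $\mathbf 1_I$. By the chain rule,
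\[
\square_J(G_\lambda\circ z)=\int_{[0,1]^J}\partial_J(G_\lambda\circ\zeta)=\sum_{\{I_1,\dots,I_k\}}\int_{[0,1]^J}G_\lambda^{(k)}(\zeta)\,[\partial_{I_1}\zeta,\dots,\partial_{I_k}\zeta],
\]
where $\partial_I=\prod_{j\in I}\partial_j$ and the sum runs over the partitions of $J$. Each $\partial_I\zeta$ is a convex combination of differences $\square_Iz$. For $I=\{j\}$, since $\alpha<\gamma_j$,
\[
\lambda|\partial_I\zeta|\le C\lambda t_j^{\gamma_j}\le C(\lambda t_j^{\gamma_j})^{\alpha/\gamma_j}=C\lambda^{\alpha/\gamma_j}t_j^\alpha .
\]
For $|I|\ge2$ we have $\sum_{j\in I}\alpha/\gamma_j\ge2\alpha>1$, so the induction hypothesis gives
\[
\lambda|\partial_I\zeta|\le C\lambda\prod_{j\in I}t_j^\alpha\le C\prod_{j\in I}\lambda^{\alpha/\gamma_j}t_j^\alpha .
\]
Multiplying these bounds over the blocks of a partition proves \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:matrix}]
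We work in the subspace that contains $\xi$, put $e_k=0$ for $k>n$, and assume $e_0>0$. Let $t_0=e_0^2/n^2$. Adding $t_0I$ to a positive semi-definite matrix changes its square root by at most $(nt_0)^{1/2}=e_0/\sqrt n$ in Frobenius norm. So it suffices to compare $M_0=M+t_0I$ and $M_1=\widehat M+t_0I$.

Put $D=\widehat M-M$ and $M_s=M_0+sD\succeq(1-s)M_0$ for $0\le s<1$. In an eigenbasis of $M_s$, with eigenvalues $\mu_i$, the derivative of $M_s^{1/2}$ has entries $D_{ij}/(\sqrt{\mu_i}+\sqrt{\mu_j})$. Its squared norm is therefore at most
\[
\big\langle D,(M_s\otimes I+I\otimes M_s)^{-1}D\big\rangle\le\frac1{1-s}\big\langle D,(M_0\otimes I+I\otimes M_0)^{-1}D\big\rangle .
\]
Integrate the norm over $s$. In an eigenbasis of $M$, with eigenvalues $m_i$, we obtain
\[
\big\|M_1^{1/2}-M_0^{1/2}\big\|_F^2\le4\sum_{i,j}\frac{D_{ij}^2}{m_i+m_j+2t_0}\le2\int_{t_0}^\infty\sum_{i,j}\frac{D_{ij}^2}{(m_i+t)(m_j+t)}\,dt .
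\]
If $\xi^{(i)}$ are the coordinates of $\xi$ in this basis, then $n\,\E D_{ij}^2\le\E(\xi^{(i)}\xi^{(j)})^2$. Hence
\begin{equation}\label{eq:lev}
n\,\E\big\|M_1^{1/2}-M_0^{1/2}\big\|_F^2\le2\int_{t_0}^\infty\E\ell_t^2\,dt,\qquad\ell_t=\xi^\top(M+tI)^{-1}\xi .
\end{equation}
The variable $\ell_t$ is the ridge leverage score of kernel regression \citep{AM15}. It need not be uniformly small, but we can bound its tail.

Fix $\lambda>0$, let $H=\{\ell_t>\lambda\}$, and put $M_H=\E\,\xi\xi^\top\mathbf 1_H\preceq M$. The eigenvalues of $M_H$ other than the $k$ largest sum to at most $\mathbb P(H)e_k^2$. Thus, for every $k$,
\[
\lambda\,\mathbb P(H)\le\tr M_H(M+tI)^{-1}\le\tr M_H(M_H+tI)^{-1}\le k+\mathbb P(H)\,e_k^2/t .
\]
Let $k(u)=\#\{k\ge0:e_k^2>u\}$. Then $e_{k(u)}^2\le u$ and $\int_0^\infty k(u)\,du=\sum_ke_k^2$. The choice $k=k(t\lambda/2)$ gives
\[
\lambda\,\mathbb P(\ell_t>\lambda)\le2k(t\lambda/2).
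\]
Also $\ell_t\le e_0^2/t\le n^2$ for $t\ge t_0$. Consequently
\[
\int_{t_0}^\infty\E\ell_t^2\,dt\le\int_0^\infty\min\{e_0^2/t,1\}^2\,dt+4\int_1^{n^2}\!\!\int_0^\infty k(t\lambda/2)\,dt\,d\lambda=2e_0^2+16\log n\sum_ke_k^2 .
\]
Together with \eqref{eq:lev}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:waves}]
If $t$ is uniform on $[0,1]$, each $\psi_j(t)$ is uniform on $[0,2\pi]$. So $e^{i\psi_j}$ is a $1$-periodic Lipschitz function with mean zero, and its Fourier series converges absolutely. Taking products and real parts,
\[
h_k(x)=\delta\sum_{l\in(\mathbb Z\setminus\{0\})^S}c_l\exp\Big(2\pi i\sum_{j\in S}l_jk_jx_j\Big),
\]
where the $c_l$ do not depend on $k$ and $\sum_l|c_l|\le C$. For each fixed $l$, the exponentials belonging to different $k$ are orthonormal under Lebesgue measure. Minkowski's inequality and $p_X\le1/\rho$ give (a).

For (b), divide the $j$th coordinate into $mK_j$ equal intervals, for each $j\in S$. There are at most $m^dN$ cells, and $h_k$ oscillates by at most $8\pi d\delta/m$ on each. Let $u_k$ be the sign of $h_k$ at the centre of the cell. As $\int|h_k|\,dx=2\delta/\pi$, we have
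\[
\int u_kh_k\,dP\ge(2\rho/\pi-16\pi d/m)\,\delta .
\]
Choose $m$ large in terms of $d$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:realize}]
Let $v$ be the first node, in a topological order, with $\beta_v\le d_v/2$. Every rough ancestor $u$ of $v$ then satisfies $|S_u|\le d_u<2\beta_u<2$, so it depends on a single input. Take the linear phase if $\gamma_{v,j}=1$, and the triangular phase otherwise.

For each ancestor of $v$, choose a successor on a path to $v$ that minimizes the product in \eqref{eq:dv}. Following successors from $j\in S_v$ gives a path with product $\gamma_{v,j}$, and these paths form a tree with root $v$. Paths from different inputs can merge only at $v$ or at nodes that are not rough, and there is no rough node between a merger and $v$. Fix also a path from $v$ to the sink. All other edges will be ignored, and all other node functions are set to zero.

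Any linear form with sufficiently small coefficients agrees on a given bounded set with an admissible node function, whatever the smoothness. At the interior nodes of the tree that are not rough, use a small fixed multiple of the sum of the incoming values. Let $\Lambda$ be the sum of the values that enter $v$ along the tree. We arrange that input $j$ contributes exactly $r\psi_j(k_jx_j)$ to $\Lambda$.

If $\gamma_{v,j}=1$, the desired contribution is linear in $x_j$, with slope at most $4\pi K_jr\le4\pi c_1$. For small $c_1$ it is obtained by giving $x_j$ a suitable weight in $[0,1]$ on the first edge of its path.

If $\gamma_{v,j}<1$, let $b_1,\dots,b_q$ be the smoothness indices of the rough nodes in the interior of the path, in their order, and put $a_i=K_j^{-b_1\cdots b_i}$. The first rough node receives a fixed multiple of $x_j$. Let it return $c\,\omega\,a_1\psi_j(k_jx_j)$, with $\omega\in[0,1]$. This function is bounded by $Cca_1$ and has Lipschitz constant at most $Cca_1K_j$, so it is admissible for small $c$. For $i\ge2$, the $i$th rough node receives a value in $[-a_{i-1},a_{i-1}]$. Let it multiply this value by $c\,a_i/a_{i-1}$, and extend it by constants outside the interval. This is admissible because $a_i=a_{i-1}^{b_i}$. The resulting contribution to $\Lambda$ is $c'\omega K_j^{-\gamma_{v,j}}\psi_j(k_jx_j)$ with a constant $c'>0$. For small $c_1$ we have $r\le c'K_j^{-\gamma_{v,j}}$, so $\omega$ can be chosen as required.

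At $v$, use $\pm\delta'\cos(\Lambda/r)$. This is admissible for all $0\le\delta'\le cr^{\beta_v}$. Along the path from $v$ to the sink, multiply by small fixed constants. For small $c_1$ and a suitable $\delta'$, the output is $\pm h_k$.
\end{proof}

\end{document}
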